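# Composite screening currents and intertwiners for the deformed $W_n$ algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Feigin, Jimbo, Miwa, Odesskii and Pugai that their screening operators intertwine Fock modules over the deformed $W_n$ algebra. To each positive root we attach one composite current. It obeys the same exchange relation and the same total difference formula as the current of a simple root. The screening operator is a power of a single integral of this current, so the argument for the deformed Virasoro algebra applies to it.

## 1 Introduction

In the free field approach to minimal models, irreducible representations are recovered from Fock spaces by means of Felder's complex [Fel]. Its differentials are screening operators: integrals of products of screening currents that commute with the symmetry algebra. Away from criticality the algebra is deformed, and the integrals acquire kernels made of theta functions [LP]. For the deformed Virasoro algebra, the commutativity was proved by Jimbo, Lashkevich, Miwa and Pugai [JLMP].

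For the deformed $W_n$ algebra (DWA) of [AKOS, FF], one needs a screening operator $\overline X_\alpha(\lambda)$ for every positive root $\alpha$. Feigin, Jimbo, Miwa, Odesskii and Pugai constructed these operators and proved that they commute with DWA [FJMOP, Proposition 5.2]. We recall the statement as Theorem 2.1.

The commutator of a DWA generator with a screening current is a total difference, so one would like to conclude by shifting a contour. For a non-simple root, the shift crosses poles between currents of neighbouring simple roots. In [FJMOP, Appendix C] the residues are treated by an induction over longer and longer strings of variables, with a list of the possible poles at each step. Many of these poles must be cancelled by zeros of the kernel. The zeros come from a commutativity theorem for the basic operators and from the wheel conditions of the Feigin–Odesskii elliptic algebra [FJMOP, Theorem 4.1, Proposition 4.3]. We know of no other proof.

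The purpose of this paper is to prove the theorem without any of these ingredients. Let $\alpha=\alpha_i+\cdots+\alpha_{i+m}$. We integrate out all the currents except the first, and obtain a current $J(u)$ in one variable. It has two properties.

1. It satisfies the exchange relation of a simple screening current. This follows from the three-term identity for theta functions.
2. Its commutator with the first DWA current is a total difference. This follows from the Leibniz rule, because the two unwanted terms each contain a vanishing contraction.

Once they are known, the root $\alpha$ can be treated like a simple root.

Several ideas are taken from earlier work. The symmetrization and the final contour shift are those of [JLMP]. The cancellation of theta factors in Lemma 4.1 is noted in the proof of [FJMOP, Proposition 4.3]. Nested integrals like our $Y_j$ occur in the vertex operators of [AJMP] and as half currents in [KK]. Currents for non-simple roots, defined by residues, were studied in [DK]. The symmetry used in Lemma 3.1 is the $2\times2$ case of that of the elliptic domain wall partition function [Ro]. Writing $\overline X_\alpha(\lambda)$ as a power parallels the factorization of Shapovalov elements [Mu]. What we add is the reduction to rank one by properties 1 and 2. Apart from Wick's theorem and elementary complex analysis, the proof is self-contained.

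Section 2 fixes the notation and states the theorem. Section 3 introduces the composite currents and proves their two properties. Section 4 expresses the screening operators through them, and Section 5 proves the intertwining property. Section 6 contains remarks. Appendix A recalls why it suffices to treat the first current of DWA.

## 2 Preliminaries

We use the conventions of [FJMOP]. Fix an integer $r\ge n+2$ and $0<x<1$. Set
$$q=x^{2r},\qquad t=x^{2r-2},\qquad \tau=\pi\mathrm i/\log x .$$
Throughout, $z=x^{2u}$, $z_b=x^{2u_b}$ and $w=x^{2v}$. We write $\underline{du}=dz/2\pi\mathrm i z$. An integral over $\operatorname{Re}u=c$ is taken over the circle $|z|=x^{2c}$, and $c=0$ unless stated otherwise.

With $(z;q)_\infty=\prod_{k\ge0}(1-q^kz)$, put
$$[u]=x^{u^2/r-u}(z;q)_\infty(q/z;q)_\infty(q;q)_\infty .$$
This function is odd and entire, has simple zeros on $r\mathbb Z+\tau\mathbb Z$, and satisfies
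$$[u+r]=-[u],\qquad [u+\tau]=-e^{2\pi\mathrm i(u+\tau/2)/r}[u].$$

### 2.1 Bosons

Let $\varepsilon_1,\dots,\varepsilon_n$ be orthonormal, and let $\bar\varepsilon_j=\varepsilon_j-\frac1n\sum_k\varepsilon_k$, $\alpha_j=\varepsilon_j-\varepsilon_{j+1}$ and $P=\sum_j\mathbb Z\bar\varepsilon_j$. Write $[\nu]_x=(x^\nu-x^{-\nu})/(x-x^{-1})$. The oscillators $\beta^j_\nu$ ($1\le j\le n$, $\nu\in\mathbb Z\setminus\{0\}$) satisfy $\sum_jx^{-2j\nu}\beta^j_\nu=0$ and
$$[\beta^j_\nu,\beta^k_{\nu'}]=\delta_{\nu+\nu',0}\,\frac{\nu\,[(r-1)\nu]_x}{[r\nu]_x[n\nu]_x}\times\begin{cases}[(n-1)\nu]_x&(j=k),\\ -x^{\operatorname{sgn}(j-k)n\nu}[\nu]_x&(j\ne k).\end{cases}\tag{2.1}$$
The contractions in Sections 2.2 and 2.3 all follow from the consequence
$$[\beta^k_\nu,\beta^j_{-\nu}-\beta^{j+1}_{-\nu}]=\nu\frac{[(r-1)\nu]_x}{[r\nu]_x}\bigl(x^{-\nu}\delta_{k,j}-x^{\nu}\delta_{k,j+1}\bigr).$$

Fix $l\in P$. For $\lambda\in P$, let $\mathcal F_\lambda$ be the Fock space of the oscillators on which the zero mode $\hat\pi_\mu$ ($\mu\in P$) acts as $(\mu,rl-(r-1)\lambda)$. It is graded, with finite-dimensional components. Put $\hat\pi_j=\hat\pi_{\alpha_j}$. For a root $\mu$ we have $\hat\pi_\mu\equiv(\mu,\lambda)\bmod r$ on $\mathcal F_\lambda$. If an operator $O$ has weight $-\gamma$, that is, it changes $\lambda$ into $\lambda-\gamma$, then
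$$\hat\pi_\mu O=O\bigl(\hat\pi_\mu+(r-1)(\mu,\gamma)\bigr).\tag{2.2}$$
Identities between operators are understood as identities between matrix elements.

### 2.2 Screening currents

Let $e_j:\mathcal F_\lambda\to\mathcal F_{\lambda-\alpha_j}$ send vacuum to vacuum and commute with the oscillators. The screening currents are
$$\xi_j(u)=e_j\,z^{(\hat\pi_j+r-1)/r}:\!\exp\Bigl(\sum_{\nu\ne0}\frac{\beta^j_\nu-\beta^{j+1}_\nu}{\nu}(x^jz)^{-\nu}\Bigr)\!:\,.$$
Their non-trivial contractions are
$$\begin{aligned}\xi_j(u)\xi_j(v)&=z^{2(r-1)/r}(1-w/z)\frac{(x^2w/z;q)_\infty}{(tw/z;q)_\infty}:\!\xi_j(u)\xi_j(v)\!:,\\ \xi_j(u)\xi_{j\pm1}(v)&=z^{-(r-1)/r}g(w/z):\!\xi_j(u)\xi_{j\pm1}(v)\!:,\qquad g(y)=\frac{(qy/x;q)_\infty}{(xy;q)_\infty}.\end{aligned}\tag{2.3}$$
Hence $\xi_j$ and $\xi_k$ commute for $|j-k|>1$, and
$$[u-v+1]\,\xi_j(u)\xi_j(v)=[u-v-1]\,\xi_j(v)\xi_j(u),\tag{2.4}$$
$$\xi_{j+1}(v)\xi_j(u)=-\frac{[v-u+\frac12]}{[v-u-\frac12]}\,\xi_j(u)\xi_{j+1}(v).\tag{2.5}$$

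The contractions (2.3) are holomorphic for $|w/z|<x^{-1}$. By Wick's theorem, a product $\xi_{j_1}(u_1)\cdots\xi_{j_a}(u_a)$ is therefore holomorphic on
$$D_a=\{u\in\mathbb C^a:\ \operatorname{Re}(u_c-u_b)>-\tfrac12\ \text{ for all } b<c\}.$$
The sum over intermediate states is its Taylor expansion in the ratios $z_{b+1}/z_b$, and converges absolutely and locally uniformly on $D_a$. On this domain we may thus integrate factor by factor and substitute identities inside products.

### 2.3 Deformed $W$ algebra

Let $\Lambda_j(\zeta)=\Lambda_j^-(\zeta)\Lambda_j^+(\zeta)$, where
$$\Lambda_j^-(\zeta)=\exp\Bigl(\sum_{\nu<0}\frac{x^{r\nu}-x^{-r\nu}}{\nu}\beta^j_\nu\zeta^{-\nu}\Bigr),\qquad \Lambda_j^+(\zeta)=x^{-2\hat\pi_{\bar\varepsilon_j}}\exp\Bigl(\sum_{\nu>0}\frac{x^{r\nu}-x^{-r\nu}}{\nu}\beta^j_\nu\zeta^{-\nu}\Bigr).$$
DWA is generated by the modes of the currents $W^{(k)}$, $1\le k\le n$, given by the Miura transformation [AKOS, FF]:
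$$W^{(k)}(x^{k-1}\zeta)=\sum_{j_1<\cdots<j_k}:\!\Lambda_{j_1}(\zeta)\Lambda_{j_2}(x^2\zeta)\cdots\Lambda_{j_k}(x^{2k-2}\zeta)\!:\,.\tag{2.6}$$

For $\zeta=x^{j-r}z$ we have
$$\Lambda_j^+(\zeta)\xi_k(v)=\rho\,\xi_k(v)\Lambda_j^+(\zeta),\qquad \xi_k(v)\Lambda_j^-(\zeta)=\rho\,\Lambda_j^-(\zeta)\xi_k(v),$$
$$\rho=\frac{z/t-w}{z-w}\quad(k=j),\qquad \rho=\frac{w-z/x}{w-xz/q}\quad(k=j-1),\qquad \rho=1\quad\text{otherwise}.\tag{2.7}$$
Here $\rho$ is expanded in $w/z$ in the first relation and in $z/w$ in the second.

Fix $N\in\mathbb Z$ and the mode $\mathcal W=\oint\zeta^NW^{(1)}(\zeta)\,d\zeta/2\pi\mathrm i\zeta$. For an operator $O$, put
$$L_j(u)\{O\}=(t^{-1}-1)\,\zeta^N\Lambda_j^-(\zeta)\,O\,\Lambda_j^+(\zeta),\qquad \zeta=x^{j-r}z .$$
A matrix element of $[\mathcal W,O]$ or of $L_j(u)\{O\}$ is a finite linear combination of matrix elements of $O$, whose coefficients are Laurent polynomials in $z$. Both operations therefore commute with integration and analytic continuation in the arguments of $O$, and create no poles.

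The starting point is the total difference formula of [AKOS, FF]:
$$[\mathcal W,\xi_j(u)]=A_j(u)-A_j(u+r),\qquad A_j(u)=L_j(u)\{\xi_j(u)\}.\tag{2.8}$$
Indeed, by (2.7) the commutator is the sum of two residues. The one from $\Lambda_j$, at $\zeta=x^{j-r}z$, is $A_j(u)$. The one from $\Lambda_{j+1}$, at $\zeta=x^{j+r}z$, is $(t-1)\zeta^N\Lambda_{j+1}^-\xi_j(u)\Lambda_{j+1}^+$. At this second point the definitions give $t\,\Lambda_{j+1}^-\xi_j(u)\Lambda_{j+1}^+=\Lambda_j^-\xi_j(u+r)\Lambda_j^+$, so the residue is $-A_j(u+r)$.

We shall apply the Leibniz rule for $[\mathcal W,\,\cdot\,]$ only to products whose arguments have widely separated, increasing real parts. All expansions converge there. The resulting identities are then continued analytically.

### 2.4 The theorem

Fix a positive root $\alpha=\alpha_i+\cdots+\alpha_{i+m}$. For $k=(k_1,\dots,k_m)\in\mathbb Z^m$, the basic operator of [FJMOP] is
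$$\begin{aligned}X_\alpha(k)=(-1)^{k_1+\cdots+k_m}&\oint\prod_{j=i}^{i+m}\underline{du_j}\;\xi_i(u_i)\cdots\xi_{i+m}(u_{i+m})\\ &\times\prod_{s=1}^m\frac{[u_{i+s-1}-u_{i+s}-k_s-\frac12]}{[u_{i+s-1}-u_{i+s}+\frac12]}\prod_{s=0}^m\frac{[u_{i+s}-k_s+k_{s+1}-\frac12-\hat\pi_{i+s}]}{[u_{i+s}-\frac12]},\end{aligned}\tag{2.9}$$
where $k_0=-1$ and $k_{m+1}=0$.

Let $\lambda\in P$, and let $a$ be a positive integer with $a\equiv(\lambda,\alpha)\bmod r$. The screening operator on $\mathcal F_\lambda$ is
$$\overline X_\alpha(\lambda)=X_\alpha(k)X_\alpha(k-1)\cdots X_\alpha(k-a+1),\qquad k_s=(\lambda,\alpha_i+\cdots+\alpha_{i+s-1})-1,\tag{2.10}$$
where $k-b=(k_1-b,\dots,k_m-b)$.

**Theorem 2.1.** *The operator $\overline X_\alpha(\lambda)$ maps $\mathcal F_\lambda$ to $\mathcal F_{\lambda-a\alpha}$, and*
$$[W^{(j)}(\zeta),\overline X_\alpha(\lambda)]=0\qquad(1\le j\le n).$$

In [FJMOP] it is assumed that $a<r$ and that the pair $(\lambda,\lambda-a\alpha)$ is admissible. We need neither assumption. It is also shown there that the factors in (2.10) commute. We keep them in the order displayed and do not use this fact.

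## 3 Composite currents

### 3.1 Definition

For $i\le j\le i+m$ put
$$\gamma_j=\alpha_j+\cdots+\alpha_{i+m},\qquad p_j=\hat\pi_{\gamma_j},\qquad K_j(u)=\frac{[u+1-p_j]}{[u]}.$$
Starting from $Y_{i+m+1}=1$, define operators of weight $-\gamma_j$ by descending recursion:
$$J_j(u)=\xi_j(u)\,Y_{j+1}(u+\tfrac12),\qquad Y_j(v)=\oint_{\operatorname{Re}(u-v)=-1/2}\underline{du}\;J_j(u)K_j(u-v).\tag{3.1}$$
For example, if $n=3$ and $\alpha=\alpha_1+\alpha_2$, then $J_2=\xi_2$ and
$$J_1(u)=\oint_{\operatorname{Re}v=\operatorname{Re}u}\underline{dv}\;\xi_1(u)\xi_2(v)\frac{[v-u+\frac12-\hat\pi_2]}{[v-u-\frac12]} .$$

The integrands in (3.1) are single valued, because
$$J_j(u+\tau)=J_j(u)\,e^{2\pi\mathrm i(p_j-1)/r}\tag{3.2}$$
and $K_j$ has the inverse multiplier. To see (3.2), note that it holds for $j=i+m$. If it holds for $J_{j+1}$, then $Y_{j+1}$ has the same multiplier as $J_{j+1}$, and (2.2) gives it for $J_j$.

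Written out, $J_j(u)$ is an integral of $\xi_j(u)\xi_{j+1}(u_{j+1})\cdots\xi_{i+m}(u_{i+m})$ over the circles $\operatorname{Re}u_k=\operatorname{Re}u$. Its kernel depends only on differences of the variables and is regular on these circles. This has three consequences.

* **(a)** $J_j(u)$ is entire, and $J_j(u_1)\cdots J_j(u_a)$ is holomorphic on $D_a$. Likewise $\xi_j(u)Y_{j+1}(v)$ is holomorphic for $\operatorname{Re}(v-u)>0$.
* **(b)** $\Lambda_j^\pm$ commutes with $Y_{j+1}$. Thus $J_j$ has the same relations (2.7) with $\Lambda_j^\pm$ as $\xi_j$.
* **(c)** $\xi_j$ commutes with $Y_{j+2}$ and has no contraction with the currents in it. Thus (2.5) holds with $J_{j+1}$ in place of $\xi_{j+1}$, and $\xi_j(u)J_{j+1}(v)=g(w/z)E(u,v)$ with $E$ entire.

The next two lemmas are proved by descending induction on $j$. For $j=i+m$ they are (2.4) and (2.8). In the induction step we omit the index $j$ and indicate the index $j+1$ by a prime.

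### 3.2 Exchange relation

**Lemma 3.1.** *For $\operatorname{Re}u_1=\operatorname{Re}u_2=0$, the operator $[u_1-u_2+1]J_j(u_1)J_j(u_2)$ is antisymmetric in $u_1,u_2$.*

*Proof.* Substitute (3.1) in $J(u_1)J(u_2)$. Move the first kernel to the right through $J(u_2)$. Since $(\gamma_{j+1},\gamma_j)=1$, this replaces $p'$ by $p'+r-1$. Then move $\xi(u_2)$ to the left by (c). The two minus signs cancel, and we obtain
$$J(u_1)J(u_2)=\xi(u_1)\xi(u_2)\oint\!\!\oint\underline{dv_1}\,\underline{dv_2}\;J'(v_1)J'(v_2)\frac{\Phi(u_1,u_2)}{\prod_{b,c=1}^2[v_b-u_c-\frac12]},\tag{3.3}$$
$$\Phi(u_1,u_2)=[v_1-u_1+\tfrac32-p']\,[v_1-u_2+\tfrac12]\,[v_2-u_2+\tfrac12-p']\,[v_2-u_1-\tfrac12].$$
By (2.4), it suffices to show that the double integral is symmetric in $u_1,u_2$.

The three-term identity for theta functions reads
$$\Phi(u_1,u_2)-\Phi(u_2,u_1)=[p'-1]\,[u_1-u_2]\,[v_1-v_2+1]\,[v_1+v_2-u_1-u_2+1-p'].$$
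To check it, regard $p'$ as a generic number. Both sides are theta functions of order two in $v_1$ with the same multipliers, and they agree at $v_1=u_1-\frac12$ and $v_1=u_2-\frac12$.

So the part of the integrand that is antisymmetric in $u_1,u_2$ equals $[v_1-v_2+1]J'(v_1)J'(v_2)$ times a symmetric function of $v_1,v_2$. By induction this is antisymmetric in $v_1,v_2$, and its integral is zero. ∎

### 3.3 Total difference

**Lemma 3.2.** *With $B_j(u)=L_j(u)\{J_j(u)\}$, we have*
$$[\mathcal W,J_j(u)]=B_j(u)-B_j(u+r).$$

*Proof.* Let $G(u)$ be entire, with the same multiplier (3.2) as $J'$. The kernel $K'$ has period $r$, and its only pole in the relevant annulus is at $u=v$. Cauchy's theorem gives
$$\oint_{\operatorname{Re}(u-v)=-1/2}\underline{du}\,\bigl(G(u)-G(u+r)\bigr)K'(u-v)=G(v)\,\kappa,\qquad \kappa=\frac{[p'-1]}{(q;q)_\infty^3}.$$
Take $G=J'$, and then $G=B'$ together with the induction hypothesis. We get
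$$Y'(v)-Y'(v+r)=J'(v)\,\kappa,\qquad [\mathcal W,Y'(v)]=B'(v)\,\kappa .$$
For $\operatorname{Re}(v-u)\gg0$, the Leibniz rule and (2.8) now yield
$$[\mathcal W,\xi(u)Y'(v)]-A(u)Y'(v)+A(u+r)Y'(v+r)=\bigl(\xi(u)B'(v)-A(u+r)J'(v)\bigr)\kappa .\tag{3.4}$$

By (b), $A(u)Y'(v)=L(u)\{\xi(u)Y'(v)\}$. By (a), the left side of (3.4) is therefore holomorphic for $\operatorname{Re}(v-u)>0$. Its value at $v=u+\frac12$ is $[\mathcal W,J(u)]-B(u)+B(u+r)$.

On the right side, (2.7) and (c) give the meromorphic continuations
$$\xi(u)B'(v)=\frac{z-w/x}{z-xw/q}\,g(w/z)\,L'(v)\{E(u,v)\},$$
$$A(u+r)J'(v)=g(w/qz)\,L(u+r)\{E(u+r,v)\}.$$
Put $v=u+\frac12$, that is, $w=xz$. The first expression vanishes because of the factor $z-w/x$. The second vanishes because $g(x/q)=(1;q)_\infty/(x^2/q;q)_\infty=0$. ∎

## 4 Screening operators

From now on $J=J_i$, $K=K_i$ and $L=L_i$, and all products act on $\mathcal F_\lambda$.

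**Lemma 4.1.** $\overline X_\alpha(\lambda)=\pm Y_i(\tfrac12)^a$.

*Proof.* The $b$-th factor from the left in (2.10) acts on $\mathcal F_{\lambda-(a-b)\alpha}$. For $1\le s\le m$ we have $(\alpha,\gamma_{i+s})=1$. On that space, its parameters therefore satisfy
$$k_s-b+1\equiv a-b-(\lambda,\gamma_{i+s})\equiv-p_{i+s}\pmod r .$$
Substitute these values in (2.9). Up to sign, the $s$-th factor of the first product becomes $K_{i+s}(u_{i+s}-u_{i+s-1}-\frac12)$. In the second product the factors with $s\ge1$ become $\pm1$, and the factor with $s=0$ becomes $\pm K_i(u_i-\frac12)$. This is the kernel of $Y_i(\frac12)$. ∎

Define
$$\Delta=\prod_{1\le b<c\le a}\frac{[u_b-u_c]}{[u_b-u_c-1]},\qquad \mathcal J(u_1,\dots,u_a)=\Delta\,J(u_1)\cdots J(u_a).$$

**Lemma 4.2.** *$\mathcal J$ extends from $D_a$ to a symmetric meromorphic function on $\mathbb C^a$. It is single valued in each $z_b$.*

*Proof.* By Lemma 3.1, $\mathcal J$ is symmetric on $(\mathrm i\mathbb R)^a$. The images of $D_a$ under permutations are convex, cover $\mathbb C^a$, and all contain $(\mathrm i\mathbb R)^a$. By the identity theorem, the permuted copies of $\mathcal J$ agree on the overlaps. They define the extension.

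Since $p_i\equiv a$ on $\mathcal F_\lambda$, the shift $u_a\to u_a+\tau$ multiplies $J(u_a)$ by $e^{2\pi\mathrm i(a-1)/r}$. It multiplies $\Delta$ by the inverse. The other variables follow by symmetry. ∎

**Proposition 4.3.** *There is a constant $C_a$ such that*
$$\overline X_\alpha(\lambda)=\pm C_a\oint\underline{du_1}\cdots\underline{du_a}\;\mathcal J(u_1,\dots,u_a).\tag{4.1}$$

*Proof.* In the $b$-th factor of $Y_i(\frac12)^a$ we have $p_i\equiv a-2(a-b)$. Put $v_b=u_b-\frac12$. Then
$$Y_i(\tfrac12)^a=\pm\oint\underline{du_1}\cdots\underline{du_a}\;\mathcal J\,\frac{F(v)}{\prod_b[v_b]},\qquad F(v)=\prod_{b}[v_b+a+1-2b]\prod_{b<c}\frac{[v_b-v_c-1]}{[v_b-v_c]} .$$
By Lemma 4.2 we may replace $F$ by its average $\operatorname{Sym}F$ over all permutations.

In each variable $v_b$, the function $F$ has the same multipliers as $[v_b]$, because
$$(a+1-2b)-(a-b)+(b-1)=0 .$$
The simple poles on the diagonals cancel in the average, so $\operatorname{Sym}F$ is entire. Thus $\operatorname{Sym}F/\prod_b[v_b]$ is elliptic in each variable, with at most one simple pole per period. It is therefore a constant $C_a$. (This is the identity of [JLMP, Lemma 4].) Now apply Lemma 4.1. ∎

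Under a simultaneous shift of all the $u_b$, a matrix element of $\mathcal J$ between homogeneous vectors is multiplied by an exponential. Its exponent is the difference of their degrees plus a constant. Hence the integral (4.1) is a homogeneous operator, and it maps $\mathcal F_\lambda$ into $\mathcal F_{\lambda-a\alpha}$.

## 5 Intertwining property

*Proof of Theorem 2.1.* Let $T_b$ denote the shift $u_b\to u_b+r$. For $\operatorname{Re}u_1\ll\cdots\ll\operatorname{Re}u_a$, Lemma 3.2 gives
$$[\mathcal W,J(u_1)\cdots J(u_a)]=\sum_{b=1}^a(1-T_b)\,J(u_1)\cdots B_i(u_b)\cdots J(u_a).$$
In the $b$-th term, move $\Lambda_i^-$ to the far left and $\Lambda_i^+$ to the far right by (b). Then multiply by $\Delta$, which is invariant under every $T_b$. We obtain
$$[\mathcal W,\mathcal J]=\sum_{b=1}^a(1-T_b)\,G_b,\qquad G_b=\prod_{c\ne b}\frac{z_b/t-z_c}{z_b-z_c}\;L(u_b)\{\mathcal J\}.\tag{5.1}$$
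By Lemma 4.2, this is an identity of meromorphic functions on $\mathbb C^a$, single valued in each $z_b$.

We claim that $G_b$ is holomorphic on the set
$$0\le\operatorname{Re}u_b\le r,\qquad \operatorname{Re}u_c=0\quad(c\ne b).$$
By symmetry we may take $b=a$. The set then lies in $D_a$, where $J(u_1)\cdots J(u_a)$ is holomorphic. The factors of $\Delta$ that do not involve $u_a$ are regular on it. The remaining factors are
$$\frac{z_a/t-z_c}{z_a-z_c}\cdot\frac{[u_c-u_a]}{[u_c-u_a-1]}\qquad(c<a).$$
In the annulus $q\le|z_a|\le1$, their denominators vanish only at $z_a=z_c$ and $z_a=tz_c$. These zeros are simple, and the numerators vanish at both points. This proves the claim.

By Cauchy's theorem, $\oint\underline{du_b}\,(1-T_b)G_b=0$. Integrating (5.1) and using (4.1), we find
$$[\mathcal W,\overline X_\alpha(\lambda)]=0 .$$
As $N$ was arbitrary, $\overline X_\alpha(\lambda)$ commutes with $W^{(1)}(\zeta)$. By Lemma A.1 it commutes with every $W^{(j)}(\zeta)$. ∎

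## 6 Discussions

The congruence $a\equiv(\lambda,\alpha)$ is used only in Section 4. Lemmas 3.1 and 3.2 hold on every Fock space. They account for all the interaction between different simple roots, and they involve at most two copies of the composite current. This is why no analysis of poles in $a(m+1)$ variables is needed.

Besides the intertwining theorem, [FJMOP] derives quadratic relations among the screening operators and uses them to obtain $d^2=0$ for $n=3$. Those are separate algebraic results, which we have neither used nor reproved. It would be interesting to derive them from exchange relations between the composite currents of different roots.

## Appendix A. Higher currents

The following fusion argument is well known [AKOS, FF]. We include it for completeness.

**Lemma A.1.** *A homogeneous map between Fock spaces that commutes with $W^{(1)}(\zeta)$ commutes with $W^{(k)}(\zeta)$ for all $k\le n$.*

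*Proof.* Let the power series $f(\zeta_2/\zeta_1)$ be the inverse of the contraction of $\Lambda_j(\zeta_1)$ with $\Lambda_j(\zeta_2)$. It does not depend on $j$. With $y=\zeta_2/\zeta_1$, (2.1) gives
$$f(y)\Lambda_j(\zeta_1)\Lambda_{j'}(\zeta_2)=\;:\!\Lambda_j(\zeta_1)\Lambda_{j'}(\zeta_2)\!:\times\begin{cases}\phi(y)&(j<j'),\\ 1&(j=j'),\\ \phi(1/y)&(j>j'),\end{cases}\qquad \phi(y)=\frac{(1-ty)(1-y/q)}{(1-y)(1-y/x^2)},$$
all expanded in $y$. The given map commutes with
$$\prod_{b=1}^{k-1}\Bigl(1-\frac{\zeta_{b+1}}{x^2\zeta_b}\Bigr)\prod_{b<c}f(\zeta_c/\zeta_b)\;W^{(1)}(\zeta_1)\cdots W^{(1)}(\zeta_k),$$
whose matrix elements are expansions of rational functions.

Set $\zeta_b=x^{2b-2}\zeta$ in these rational functions. The function $\phi(y)$ has a simple pole at $y=x^2$ and is regular at $x^4,x^6,\dots$, while $\phi(1/y)$ is regular at all these points. So the term $\Lambda_{j_1}\cdots\Lambda_{j_k}$ survives only if $j_1<\cdots<j_k$. The surviving terms share the coefficient
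$$\Bigl(\frac{(1-q)(1-x^2/q)}{1-x^2}\Bigr)^{k-1}\prod_{c-b\ge2}\phi(x^{2(c-b)}),$$
which is non-zero because $k\le n<r$. By (2.6), their sum is a non-zero multiple of $W^{(k)}(x^{k-1}\zeta)$. ∎

## References

[AJMP] Y. Asai, M. Jimbo, T. Miwa, Y. Pugai, Bosonization of vertex operators for the $A^{(1)}_{n-1}$ face model, J. Phys. A 29 (1996) 6595–6616.

[AKOS] H. Awata, H. Kubo, S. Odake, J. Shiraishi, Quantum $W_N$ algebras and Macdonald polynomials, Commun. Math. Phys. 179 (1996) 401–416.

[DK] J. Ding, S. Khoroshkin, Weyl group extension of quantized current algebras, arXiv:math/9804139.

[Fel] G. Felder, BRST approach to minimal models, Nucl. Phys. B 317 (1989) 215–236.

[FF] B. Feigin, E. Frenkel, Quantum $W$-algebras and elliptic algebras, Commun. Math. Phys. 178 (1996) 653–678.

[FJMOP] B. Feigin, M. Jimbo, T. Miwa, A. Odesskii, Y. Pugai, Algebra of screening operators for the deformed $W_n$ algebra, Commun. Math. Phys. 191 (1998) 501–541. Numbering follows arXiv:q-alg/9702029.

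[JLMP] M. Jimbo, M. Lashkevich, T. Miwa, Y. Pugai, Lukyanov's screening operators for the deformed Virasoro algebra, arXiv:hep-th/9607177.

[KK] T. Kojima, H. Konno, The elliptic algebra $U_{q,p}(\widehat{sl}_N)$ and the Drinfeld realization of the elliptic quantum group $\mathcal B_{q,\lambda}(\widehat{sl}_N)$, arXiv:math/0210383.

[LP] S. Lukyanov, Y. Pugai, Multi-point local height probabilities in the integrable RSOS model, arXiv:hep-th/9602074.

[Mu] A. Mudrov, Factorization of Shapovalov elements, arXiv:2202.06220.

[Ro] H. Rosengren, An Izergin–Korepin-type identity for the 8VSOS model, with applications to alternating sign matrices, Adv. Appl. Math. 43 (2009) 137–155.
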